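\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\title[Singular multiparameter eigenvalue problems]{Tensor products of matrix pencils and a conjecture of Ko\v{s}ir and Plestenjak on singular multiparameter eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

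\begin{document}

\begin{abstract}
We settle the conjecture of Ko\v{s}ir and Plestenjak that a singular eigenvalue problem in any number of parameters has the same eigenvalues as its associated system of operator determinants. Every isolated eigenvalue of the problem is an eigenvalue of the associated system. The converse holds in general coordinates if the projective spectrum has dimension at most one. It fails for three or more parameters, and for four or more it fails even for a problem with no eigenvalues. We then show that the equivalence holds for every problem with finitely many eigenvalues once common eigenvectors are replaced by common regular blocks.
\end{abstract}
\maketitle

This paper applies a Koszul-like complex from the theory of mixed Buchsbaum-Rim multiplicities to a problem in multiparameter spectral theory. A $k$-parameter eigenvalue problem consists of $k$ square matrix pencils
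\begin{equation}\tag{W}
W_i(x)=A_{i0}+x_1A_{i1}+\cdots+x_kA_{ik},\qquad i=1,\ldots,k,
\end{equation}
acting on finite-dimensional complex vector spaces $V_1,\ldots,V_k$. We assume throughout that $k\geq 2$ and that no $\det W_i(x)$ vanishes identically. An \emph{eigenvalue} of (W) is a point $c\in\CC^k$ at which all the $W_i(c)$ are singular. The \emph{operator determinants} $\Delta_0,\ldots,\Delta_k$ on $V=V_1\otimes\cdots\otimes V_k$ are defined by
\begin{equation}\label{eq:delta}
h_0\Delta_0+\cdots+h_k\Delta_k=\det
\begin{bmatrix}
h_0&\cdots&h_k\\
A_{10}&\cdots&A_{1k}\\
\vdots&&\vdots\\
A_{k0}&\cdots&A_{kk}
\end{bmatrix},
\end{equation}
where $A_{ij}$ acts on the $i$th tensor factor, so that entries of different rows commute. The associated system is
\begin{equation}\tag{$\Delta$}
(\Delta_j-x_j\Delta_0)z=0,\qquad j=1,\ldots,k.
\end{equation}
Atkinson \cite{Atk1972} proved that if $\Delta_0$ is invertible, then the operators $\Delta_0^{-1}\Delta_j$ commute and their joint eigenvalues are the eigenvalues of (W). The problem is called \emph{singular} if $\Delta_0$ is not invertible. The pencils in ($\Delta$) may then have non-zero kernels everywhere, and $c$ is counted as an eigenvalue of ($\Delta$) only when there is a common eigenvector that is \emph{regular}, in the sense recalled in Definition \ref{def:eig}. Our starting point is the following result, due to Muhi\v{c} and Plestenjak \cite{MhcPls2009} for simple eigenvalues and to Ko\v{s}ir and Plestenjak \cite[Theorems 10 and 11]{KsrPls2022} in general.

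\begin{theorem}{\bf (Ko\v{s}ir--Plestenjak)}\label{thm:kp}
Let $k=2$ and suppose that $\det W_1(x)$ and $\det W_2(x)$ have no common factor. Then, in general coordinates, {\rm (W)} and $(\Delta)$ have the same eigenvalues.
\end{theorem}

On the basis of numerical experiments, Ko\v{s}ir and Plestenjak conjectured in \cite[\S6]{KsrPls2022} that their two theorems extend to more than two parameters. Singular problems of this kind arise on linearising polynomial eigenvalue problems, and they are solved in practice by way of ($\Delta$); see \cite{KfrPlsGrvPrd2023} and \cite{PnsGts2017}. Pons and Gutschmidt \cite[\S5.4]{PnsGts2017} point out that this practice lacks a justification for $k>2$, and that it is not even clear what the common regular part of the pencils should be. See also the discussion in \cite[\S6]{HeKrsPls2024}.

It turns out that half of the conjecture is true. Every isolated eigenvalue of (W) is an eigenvalue of ($\Delta$). The other half depends on the set $X\subseteq\PP^k$ where the homogenised pencils are all singular. It holds in general coordinates if $\dim X\leq 1$, which is automatic for $k=2$. For every $k\geq 3$ we give an example with $\dim X=2$ where it fails in all coordinate systems, and for $k\geq 4$ the example has no eigenvalues at all.\footnote{A definition for $k>2$ is not part of the conjecture as stated in \cite{KsrPls2022}, and we use the direct extension of the two-parameter one. One could also require the common eigenvector to avoid the sum of the $k$ minimal reducing subspaces, and not just each of them. All of our results hold for both definitions.} We also find the statement that should replace the conjecture. If (W) has finitely many eigenvalues, then they are exactly the joint eigenvalues of the commuting regular blocks that split off from $(\Delta_0,\ldots,\Delta_k)$, whatever $X$ looks like at infinity.

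Our approach comes from the work of Katz, Kodiyalam and Verma \cite{KtzKdyVrm2025} on joint reductions of modules. They let a square matrix play the part of a single ring element. The Koszul complex is then replaced by a tensor product of two-term complexes, and they show that this product is governed by the determinants of the matrices. We form the same product $K$ from $W_1,\ldots,W_k$, but over $\PP^k$. The operator determinants describe multiplication by linear forms on the hypercohomology of $K$. At an isolated eigenvalue, the comparison theorem of \cite{KtzKdyVrm2025} says that $K$ resolves a module whose length is the intersection multiplicity, and this module splits off from ($\Delta$). Along the rest of $X$ the complex has higher homology, which is the source of the counterexamples.

Hypercohomology on projective space is a standard tool of elimination theory, and our description of the $\Delta_j$ is in the spirit of the Chow complexes of Eisenbud and Schreyer \cite{EsnSch2003}. Resultant complexes of a different kind are applied to multiparameter problems in \cite{BndFgrMntTsg2021}.

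The paper is arranged as follows. In \S1 we introduce $K$ and show that each isolated eigenvalue gives a regular block whose size is its multiplicity. In \S2 we treat the case $\dim X\leq 1$, where we prove the conjecture and determine the Jordan structure of the pencils in ($\Delta$). The counterexamples are in \S3. In \S4 we prove the corrected equivalence by a trace argument. The last section, \S5, is an appendix in which we verify the cohomological description of the operator determinants.

\section{Isolated eigenvalues and a tensor product of two-term complexes}

Let $S=\CC[\lambda_0,\ldots,\lambda_k]$ be the coordinate ring of $\PP^k$, with $x_j=\lambda_j/\lambda_0$, and identify $c\in\CC^k$ with $(1:c)\in\PP^k$. We also write $W_i$ for the homogeneous pencil $\sum_{j=0}^k\lambda_jA_{ij}$. The \emph{projective spectrum} is
$$
X=\{\det W_1=\cdots=\det W_k=0\}\subseteq\PP^k,
$$
so that $X\cap\CC^k$ is the set of eigenvalues of (W). For a linear form $h=\sum h_j\lambda_j$, let $\Delta(h)$ denote the operator \eqref{eq:delta}. A linear change of coordinates multiplies all the $\Delta(h)$ by one non-zero scalar. The goal of this section is to show that isolated eigenvalues can always be read off from the $\Delta_j$.

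Let $\RR_j\subseteq V$ be the sum of the spaces $\ker(\Delta_j-t\Delta_0)$ over those $t\in\CC$ for which the rank of $\Delta_j-t\Delta_0$ is maximal. This is the minimal reducing subspace of the pencil \cite{VnD1983}. By continuity, a linear functional that kills $\ker(\Delta_j-t\Delta_0)$ for all but finitely many $t$ kills $\RR_j$. Hence finitely many values of $t$ may be omitted from the sum. For the same reason, if $z(t)$ is a polynomial vector with $(\Delta_j-t\Delta_0)z(t)=0$, then all its values lie in $\RR_j$.

\begin{definition}\label{def:eig}
A point $c\in\CC^k$ is an eigenvalue of $(\Delta)$ if there is a vector $z\in V$ such that $(\Delta_j-c_j\Delta_0)z=0$ and $z\notin\RR_j$ for $j=1,\ldots,k$. Such a $z$ is called a common regular eigenvector.
\end{definition}

Note that the rank of $\Delta_j-t\Delta_0$ then drops at $t=c_j$.

\begin{definition}\label{def:block}
A regular block of $(\Delta)$ of size $m\geq 1$ is a collection $(G_1,\ldots,G_k)$ of commuting $m\times m$ matrices such that, for some invertible matrices $P$ and $Q$,
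$$
P\Delta_0Q=\begin{bmatrix}I_m&0\\0&\Delta_0'\end{bmatrix}
\quad\text{and}\quad
P\Delta_jQ=\begin{bmatrix}G_j&0\\0&\Delta_j'\end{bmatrix},\quad j=1,\ldots,k.
$$
\end{definition}

If $c$ is an isolated eigenvalue of (W), its \emph{multiplicity} $m(c)$ is the length of $\OO_{\PP^k,c}/(\det W_1(x),\ldots,\det W_k(x))$.

\begin{theorem}\label{thm:forward}
Let $c$ be an isolated eigenvalue of {\rm (W)}. Then $(\Delta)$ has a regular block of size $m(c)$ whose only joint eigenvalue is $c$, and the blocks for the different isolated eigenvalues split off simultaneously. Moreover, $c$ is an eigenvalue of $(\Delta)$, with a common eigenvector lying outside $\RR_1+\cdots+\RR_k$.
\end{theorem}

The proof has a local and a global ingredient. The local one is the following part of the comparison theorem of \cite[\S4]{KtzKdyVrm2025}.

\begin{theorem}{\bf (Katz--Kodiyalam--Verma)}\label{thm:kkv}
Let $R$ be a Cohen-Macaulay local ring of dimension $d>0$ with infinite residue field. For $i=1,\ldots,d$, let $\phi_i$ be an endomorphism of a finitely generated free $R$-module $F_i$, and suppose that $R/(\det\phi_1,\ldots,\det\phi_d)$ has finite length $m$. Then the tensor product of the complexes $0\to F_i\overset{\phi_i}\to F_i\to 0$ is acyclic, and its zeroth homology has length $m$.
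\end{theorem}

For the global ingredient, write $\OO=\OO_{\PP^k}$, let $K(W_i)$ be the complex
$$
0\lra V_i\otimes\OO(-1)\overset{W_i}\lra V_i\otimes\OO\lra 0
$$
in homological degrees $1$ and $0$, and set $K=K(W_1)\otimes\cdots\otimes K(W_k)$. At a point outside $X$ one of the factors is contractible, so the homology sheaves $\mathcal H_p$ of $K$ are supported on $X$. We set
$$
\MM=\mathcal H_0=\coker(W_1)\otimes\cdots\otimes\coker(W_k).
$$
The hypercohomology groups $\Gamma_n=\HH^0(\PP^k,K(n))$ form a graded $S$-module $\Gamma$. The next proposition is proved in \S5.

\begin{proposition}\label{prop:gamma}
The natural map $V=H^0(K_0)\to\Gamma_0$ is an isomorphism. There is an isomorphism $\Gamma_{-1}\cong V$ under which, for every linear form $h$, multiplication by $h$ from $\Gamma_{-1}$ to $\Gamma_0$ is $\Delta(h)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
Let $\mathcal N$ be the direct sum of the stalks $\MM_c$ at the isolated eigenvalues, regarded as a sheaf of finite length. It is a direct summand of $\MM$. By Theorem \ref{thm:kkv}, applied over $\OO_{\PP^k,c}$, the complex $K_c$ resolves $\MM_c$, and $\dim_\CC\MM_c=m(c)$.

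Complete the composite $K\to\MM\to\mathcal N$ to an exact triangle
$$
K'\lra K\lra\mathcal N\lra K'[1]
$$
in the derived category. The complex $K'$ is exact at every point of the support of $\mathcal N$. Since the two have disjoint supports, the last map is zero, and $K\cong\mathcal N\oplus K'$. Hence $\bigoplus_nH^0(\mathcal N(n))$ is a direct summand of the graded $S$-module $\Gamma$.

Trivialise $\OO(1)$ over $\CC^k$ using $\lambda_0$. On the summand coming from $\MM_c$, Proposition \ref{prop:gamma} shows that $\Delta_0$ is the identity and that $\Delta_j$ is multiplication by $x_j$. These multiplications commute and each $x_j-c_j$ is nilpotent on $\MM_c$. This gives the required blocks.

Finally, take a non-zero $z$ in the socle of $\MM_c$. It is killed by every $\Delta_j-c_j\Delta_0$. For $t\neq c_j$, the operator $x_j-t$ is invertible on $\MM_c$, so $\ker(\Delta_j-t\Delta_0)$ lies in the complementary summand. That summand therefore contains every $\RR_j$, and it does not contain $z$.
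\end{proof}

\section{Projective spectra of dimension at most one}

Throughout this section we assume that $\dim X\leq 1$. This always holds for $k=2$. For $k=3$ it says that the three homogeneous determinants have no common factor. We will prove the conjecture in this case, and also describe what the curves in $X$ contribute to the pencils in ($\Delta$).

Let $\TT$ be the largest subsheaf of finite length in $\MM$. Let $T$ be the direct sum of its stalks at the points of $\CC^k$, which is a $\CC[x_1,\ldots,x_k]$-module of finite length. Call the coordinate $x_j$ \emph{admissible} if
\begin{itemize}
\item for every $t\in\CC$, the hyperplane $\lambda_j=t\lambda_0$ meets $X$ in a finite set, and
\item $\lambda_0$ and $\lambda_j$ have no common zero in the support of $\TT$.
\end{itemize}
The first condition says that $x_j$ is non-constant on each affine curve in $X$ and that $\lambda_j$ vanishes on no curve of $X$ at infinity. So all coordinates are admissible after a general linear change of $x_1,\ldots,x_k$.

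\begin{theorem}\label{thm:curves}
Suppose that $\dim X\leq 1$ and that $x_j$ is admissible for some $j$.
\begin{enumerate}
\item The torsion submodule of the cokernel of $\Delta_j-t\Delta_0$ over $\CC[t]$ is isomorphic to $T$, with $t$ acting as $x_j$. Equivalently, the finite Jordan blocks in the Kronecker form of this pencil are the Jordan blocks of $x_j$ on $T$.
\item Every eigenvalue of $(\Delta)$ lies in the support of $T$, and in particular is an eigenvalue of {\rm (W)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Step I: We first filter $\Gamma$. Sheaves supported on $X$ have no cohomology above degree one, so the hypercohomology spectral sequence gives exact sequences
$$
0\lra H^1(\mathcal H_1(n))\lra\Gamma_n\lra H^0(\MM(n))\lra 0,
$$
compatible with multiplication by $S$. Since $H^1(\TT(n))=0$, we get graded submodules $\Gamma'\subseteq\Gamma''\subseteq\Gamma$ with
$$
\Gamma'_n=H^1(\mathcal H_1(n)),\quad(\Gamma''/\Gamma')_n=H^0(\TT(n)),\quad(\Gamma/\Gamma'')_n=H^0((\MM/\TT)(n)).
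$$
Let $h=\lambda_j-t\lambda_0$ with $t\in\CC$. The cokernel of $h:\mathcal H_1(-1)\to\mathcal H_1$ has finite support and $H^1$ is right exact on sheaves supported on $X$, so $h:\Gamma'_{-1}\to\Gamma'_0$ is surjective. The associated points of $\MM/\TT$ are generic points of curves in $X$, so $h$ is injective on $\Gamma/\Gamma''$.

Step II: Proof of (1): Now let $t$ be an indeterminate, and consider the pencil as a map $\Gamma_{-1}[t]\to\Gamma_0[t]$ of free $\CC[t]$-modules. By Step I, it is surjective on $\Gamma'$, and it is injective with free cokernel on $\Gamma/\Gamma''$. By the snake lemma, the torsion submodule of its cokernel is its cokernel on $\Gamma''/\Gamma'$. On a stalk of $\TT$ at infinity, $\lambda_j$ is invertible and $\lambda_0/\lambda_j$ is nilpotent, so the pencil is invertible there. What remains is the cokernel of $x_j-t$ on $T[t]$, which is $T$.

Step III: Proof of (2): Suppose that $c\in\CC^k$ is not in the support of $T$ and that $z\in\Gamma_{-1}$ is killed by $\lambda_i-c_i\lambda_0$ for all $i$. The image of $z$ in $H^0(\MM(-1))$ is a section supported at $c$, and so vanishes. Thus $z\in\Gamma'_{-1}$. The surjection $\Gamma'_{-1}[t]\to\Gamma'_0[t]$ splits, so its kernel contains a polynomial vector $z(t)$ with $z(c_j)=z$. Hence $z\in\RR_j$, and $c$ is not an eigenvalue of ($\Delta$).
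\end{proof}

Combining Theorems \ref{thm:forward} and \ref{thm:curves} gives the following extension of Theorem \ref{thm:kp}.

\begin{corollary}\label{cor:curves}
Suppose that $\dim X\leq 1$, that {\rm (W)} has finitely many eigenvalues and that $x_j$ is admissible. Then {\rm (W)} and $(\Delta)$ have the same eigenvalues. The algebraic multiplicity of $t_0\in\CC$ as an eigenvalue of $\Delta_j-t\Delta_0$ is the sum of the $m(c)$ over the eigenvalues $c$ with $c_j=t_0$. \qed
\end{corollary}

\medskip
\noindent
{\bf Example.}
Theorem \ref{thm:curves} also applies when the eigenvalues fill a curve. Let $k=2$ and $W_1=W_2=\mathrm{diag}(x_1,x_2)$, so that the eigenvalues are the points of the two axes. Here $\MM$ is the direct sum of the structure sheaves of the axes and two copies of the residue field at the origin, so $T$ has length two. Indeed, $\Delta_1=\Delta_2=0$ and $\Delta_0=\mathrm{diag}(0,1,-1,0)$, and the origin is the only eigenvalue of ($\Delta$). \qed

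\section{Counterexamples in three or more parameters}

In this section we show that the hypothesis $\dim X\leq 1$ of \S2 cannot be weakened to $\dim X\leq 2$.

\begin{theorem}\label{thm:counter}
For every $k\geq 3$ there are a $k$-parameter problem {\rm (W)} with $\dim X=2$, a point $c\in\CC^k$ that is not an eigenvalue of {\rm (W)}, and a vector $z\in V$ such that
\begin{enumerate}
\item $\Delta(h)z=0$ for every linear form $h$ vanishing at $c$, and
\item $z$ is not in the sum of the spaces $\ker\Delta(h)$ over all $h$ not vanishing at $c$.
\end{enumerate}
In particular, $c$ is an eigenvalue of $(\Delta)$ in every affine coordinate system. For $k\geq 4$ the problem can be chosen to have no eigenvalues.
\end{theorem}

We first construct a three-parameter problem of sizes $2$, $4$ and $8$ from representations of $SL_2(\CC)$, and verify (1) by calculation. To get (2), we map $\Gamma$ to a smaller graded module in which $z$ survives and the kernels in question do not. A fourth equation then removes all the finite points of $X$.

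Write $\xi=(\lambda_1,\lambda_2,\lambda_3)$, $r^2=\xi\cdot\xi$ and $q=\lambda_0^2-r^2/4$. The group $SL_2(\CC)$ fixes $\lambda_0$ and acts on $\xi$ through $SO_3(\CC)$. Every $\xi$ with $r^2\neq 0$ is conjugate to $(0,0,r)$, so it suffices to check equivariant polynomial identities at these points. We use the standard generators $J=(J_1,J_2,J_3)$ of the Lie algebra, with $[J_1,J_2]=\ii J_3$ and its cyclic permutations. On the irreducible representation of spin $s$, which has dimension $2s+1$, the eigenvalues (weights) of $J_3$ are $-s,-s+1,\ldots,s$, and $J\cdot J=s(s+1)$. Dot and cross products of triples of operators are taken in the order written.

Let $V_1$ and $V_2$ have spins $1/2$ and $3/2$, with generators $J'$ and $J''$. On $E=V_1\otimes V_2$ the generators are $J=J'+J''$, and $E=E_1\oplus E_2$, where $E_s$ has spin $s$. Decompose
$$
J'=U^0+U^++U^-,
$$
where $U^0$ preserves $E_1$ and $E_2$, $U^+$ is the component from $E_1$ to $E_2$, and $U^-$ is the component from $E_2$ to $E_1$. Set $C=\frac23U^++2U^-$ and $V_3=E^*$, and define
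\begin{equation}\label{eq:example}
W_1=\lambda_0+\xi\cdot J',\qquad W_2=\lambda_0-\xi\cdot J'',\qquad W_3=(\lambda_0+\xi\cdot C)^{t}.
\end{equation}
These pencils are equivariant. We identify $V=E\otimes E^*$ with $\End(E)$, and we let $z$ be the identity map of $E$ and $v=\Delta_0z$.

\begin{lemma}\label{lem:calc}
For the problem \eqref{eq:example}, $X$ is the smooth quadric $q=0$. Moreover, $\Delta_1z=\Delta_2z=\Delta_3z=0$, and $v$ acts as $-5\ii/6$ on $E_1$ and as $3\ii/2$ on $E_2$.
\end{lemma}

\begin{proof}
Step I: The adjoint representation occurs once in $\End(E_s)$, so $U^0$ is a multiple of $J$ on each $E_s$. From $J''=J-J'$ we get $J\cdot J'=(J\cdot J-3)/2$. It follows that $U^0=-J/4$ on $E_1$ and $U^0=J/4$ on $E_2$.

For $m=0,\pm1$, the weight $m$ space of $E$ has a basis consisting of a vector in $E_1$ and a vector in $E_2$. On this space $J'_3$ has square $1/4$ and diagonal entries $-m/4$ and $m/4$. So the product of its off-diagonal entries is $1/4-m^2/16$, and $C_3$ has trace zero and square $\frac43(1/4-m^2/16)$. Thus the eigenvalues of $C_3$ are $\pm1/2$ in each of the weights $1$ and $-1$, and $\pm1/\sqrt3$ in weight $0$. In weights $\pm2$ it vanishes. Therefore
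$$
\det W_1=q,\quad\det W_2=q\,(\lambda_0^2-9r^2/4),\quad\det W_3=q^2\lambda_0^2\,(\lambda_0^2-r^2/3),
$$
which identifies $X$.

Step II: Let $U$ be one of $U^0,U^+,U^-$. Then $[J_a,U_b]=\ii\sum_e\epsilon_{abe}U_e$, where $\epsilon$ is the alternating symbol. This gives $J\times U+U\times J=2\ii U$ and $[J\cdot J,U]=\ii(U\times J-J\times U)$, whence
$$
J\times U=\ii\left(U+\tfrac12[J\cdot J,U]\right).
$$
As $J\cdot J$ equals $2$ on $E_1$ and $6$ on $E_2$, we find
$$
J\times U^0=\ii U^0,\qquad J\times U^+=3\ii U^+,\qquad J\times U^-=-\ii U^-.
$$
Set $\Phi=J'\times(-J'')=J''\times J'$. Since $J'\times J'=\ii J'$, we have
$$
\Phi=J\times J'-\ii J'=2\ii(U^+-U^-)=J\times C.
$$
Expanding \eqref{eq:delta} gives, for $u\in\End(E)$,
$$
\Delta_0u=\Phi\cdot(uC),\qquad(\Delta_1u,\Delta_2u,\Delta_3u)=J\times(uC)-\Phi u.
$$
So $\Delta_jz=0$ for $j=1,2,3$, and $v=\Phi\cdot C=4\ii\,U^+\cdot U^--\frac{4\ii}3\,U^-\cdot U^+$. Taking the diagonal blocks of $J'\cdot J'=3/4$, we see that $U^-\cdot U^+=3/4-2/16=5/8$ on $E_1$ and that $U^+\cdot U^-=3/4-6/16=3/8$ on $E_2$. This gives the stated value of $v$.
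\end{proof}

Choose a basis $e_1\in E_1$, $e_2\in E_2$ of the weight $0$ space with $J_3'e_1=e_2/2$ and $J'_3e_2=e_1/2$. Let $e_1^*,e_2^*\in E^*$ be the dual vectors of weight $0$. Since spin $s$ occurs in the forms of degree $s$ in $\xi$, there is a non-zero equivariant map $\ell_s:\CC^3\to E_s^*$ that is homogeneous of degree $s$, for $s=1,2$. Its value at $(0,0,1)$ is non-zero of weight $0$, and we normalise this value to be $e_s^*$. Set
$$
\ell=\lambda_0\ell_1-\tfrac12\ell_2,
$$
a row vector of quadratic forms. At $\xi=(0,0,r)$ we have $\ell=r(\lambda_0e_1^*-\frac r2e_2^*)$, and $W_1$ and $W_2$ preserve the weight spaces of $E$ and agree in weight $0$. A direct calculation there gives the equivariant identities
$$
\ell\,W_1=\ell\,W_2=q\,\ell_1.
$$
So $\ell$ defines a map of complexes from $K(W_1)\otimes K(W_2)$ to the sheaf $\OO_X(2)$ placed in degree $0$, where $X$ has its reduced structure. Tensoring with $K(W_3)$ gives a map $K\to K(W_3)\otimes\OO_X(2)$.

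Let $M$ be the graded $S$-module $\coker(W_3:E^*\otimes S(-1)\to E^*\otimes S)$ and let $N=M/qM$. For all $n$ we have $H^0(\OO_X(n))=(S/qS)_n$ and $H^1(\OO_X(n))=0$, and therefore $\HH^0(K(W_3)\otimes\OO_X(n))=N_n$. We obtain a homomorphism of graded $S$-modules
$$
\pi:\Gamma\lra N(2),
$$
which sends $u\in\Gamma_0=\End(E)$ to the class of $\ell u$. As in Proposition \ref{prop:gamma}, we regard $z$ as an element of $\Gamma_{-1}$ and $v$ as an element of $\Gamma_0$. Then
\begin{equation}\label{eq:piz}
h\,\pi(z)=h_0\,\pi(v)\quad\text{for every linear form $h$.}
\end{equation}

\begin{proposition}\label{prop:detect}
The element $\pi(v)\in N_2$ is non-zero. If $\phi\in N_1$ is annihilated by a form that is not divisible by $q$, then $\phi$ is a scalar multiple of $\pi(z)$.
\end{proposition}

\begin{proof}
Step I: The class of $\ell v$ in $M_2$ is invariant. On the other hand, $(qM)_2$ is a quotient of $E^*$ and so contains no non-zero invariant. It therefore suffices to show that $\ell v\neq0$ in $M$. If it were zero, then $\ell vy$ would vanish whenever $(\lambda_0+\xi\cdot C)y=0$. Take $\xi=(0,0,1)$ and $\lambda_0^2=1/3$. Since $C_3e_1=e_2/3$ and $C_3e_2=e_1$, the vector $y=e_1-\lambda_0e_2$ is in this kernel. But by Lemma \ref{lem:calc},
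$$
\ell vy=\lambda_0\left(-\frac{5\ii}6+\frac12\cdot\frac{3\ii}2\right)=-\frac{\ii\lambda_0}{12}\neq0.
$$

Step II: Eliminating $\lambda_0$ identifies $N_1=M_1$ with the space of linear maps $\phi:\CC^3\to E^*$. Suppose that $g\phi=0$ in $N$, where $q\nmid g$. Then $\phi(\xi)$ kills $\ker(\lambda_0+\xi\cdot C)$ at every point of $X$ where $g\neq0$. For general $\xi$ this applies to both values $\lambda_0=\pm r/2$. By Step I of Lemma \ref{lem:calc}, the two kernels together span the eigenspaces of $\xi\cdot J/r$ for the eigenvalues $1$ and $-1$.

Write $\phi=(\phi_1,\phi_2)$, and realise $E_1^*$ as $\CC^3$ and $E_2^*$ as the space of traceless symmetric $3\times3$ matrices. The components of weight $\pm1$ are then the first two entries of a vector, and the entries $(1,3)$ and $(2,3)$ of a matrix. So the condition just obtained reads
$$
\xi\times\phi_1(\xi)=0,\qquad\xi\times(\phi_2(\xi)\xi)=0.
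$$
The first equation forces $\phi_1(\xi)$ to be a constant multiple of $\xi$. The solutions of the second form a subrepresentation of $\CC^3\otimes E_2^*$, which is the direct sum of irreducible representations of spins $3$, $2$ and $1$. For a non-zero $a\in\CC^3$ with $a\cdot a=0$, these three summands contain, respectively, the maps
$$
(a\cdot\xi)\,aa^t,\qquad(a\times\xi)a^t+a(a\times\xi)^t,\qquad a\xi^t+\xi a^t-\tfrac23(a\cdot\xi)I_3.
$$
The corresponding values of $\phi_2(\xi)\xi$ are
$$
(a\cdot\xi)^2a,\qquad(a\cdot\xi)\,a\times\xi,\qquad r^2a+\tfrac13(a\cdot\xi)\xi,
$$
and none of these is parallel to $\xi$ for general $\xi$. Hence $\phi_2=0$.

Thus all the $\phi$ under consideration lie on one line in $N_1$. By \eqref{eq:piz} and Step I, $\pi(z)$ is non-zero and is killed by $\lambda_1$, so it spans this line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Step I: Let $k=3$. Take the problem \eqref{eq:example} and $c=(0,0,0)$. Then $c\notin X$, and (1) holds by Lemma \ref{lem:calc}. Suppose that $h_0\neq0$ and $\Delta(h)u=0$. Then $h\,\pi(u)=0$, so $\pi(u)$ is a multiple of $\pi(z)$ by Proposition \ref{prop:detect}. Now \eqref{eq:piz} shows that $\pi(u)=0$. Since $\pi(z)\neq0$, this proves (2).

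Step II: Let $k=4$. Keep $W_1,W_2,W_3$, which do not involve $\lambda_4$, and adjoin the $5\times5$ pencil
$$
W_4=\begin{bmatrix}\lambda_0I_3&0&\xi\\ \xi^t/4&\lambda_0&\lambda_0\\0&\lambda_4&\lambda_0\end{bmatrix},
\qquad\det W_4=\lambda_0^2\,(\lambda_0^3-\lambda_4q).
$$
The projective spectrum is now the surface $q=\lambda_0=0$ in $\PP^4$, so the new problem has no eigenvalues. Let $c=(0,0,0,1)$ and $y=(0,0,0,1,-1)^t$. Then $(A_{40}+A_{44})y=0$ and $A_{44}y\neq0$.

We keep $\Delta$ for the operator determinants of \eqref{eq:example} and write $\widetilde\Delta$ for the new ones. Consider the linear form $\tilde h=h+\alpha\lambda_4$, where $h$ involves only $\lambda_0,\ldots,\lambda_3$. Its value at $c$ is $h_0+\alpha$. Expanding \eqref{eq:delta} along the last column gives
$$
\widetilde\Delta(\tilde h)=\sum_{j=0}^3\Delta_j\otimes B_j,\qquad B_j=h_jA_{44}-\alpha A_{4j}.
$$
In particular, $\widetilde\Delta(\tilde h)(z\otimes y)=(h_0+\alpha)\,v\otimes A_{44}y$, so $z\otimes y$ satisfies (1).

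The linear map $\pi\otimes A_{44}$ does not kill $z\otimes y$. To prove (2), we show that it kills every $u\in\ker\widetilde\Delta(\tilde h)$ when $h_0+\alpha\neq0$. If $\alpha=0$, then $(1\otimes A_{44})u$ lies in $\ker\Delta(h)\otimes V_4$, and Step I applies. If $\alpha\neq0$, put
$$
B=\sum_{j=0}^3\lambda_jB_j=-\alpha\,W_4(\lambda_0,\xi,-h/\alpha),
\qquad\det B=-\alpha^4\lambda_0^2\,(\alpha\lambda_0^3+hq).
$$
Let $u'=(\pi\otimes1)u\in N_1\otimes V_4$. Since $\pi$ is $S$-linear, $Bu'=0$, and hence $(\det B)u'=0$. As $q\nmid\det B$, Proposition \ref{prop:detect} gives $u'=\pi(z)\otimes y'$ for some $y'\in V_4$. By \eqref{eq:piz}, $0=Bu'=\pi(v)\otimes B_0y'$. But $\det B_0=-\alpha^4(\alpha+h_0)\neq0$, so $y'=0$ and $u'=0$, as required.

Step III: For $k>4$, adjoin the $1\times1$ pencils $W_i=\lambda_i$ for $i=5,\ldots,k$, and extend $c$ by zeros. The projective spectrum is unchanged, and the operator determinant of a linear form is obtained by setting $\lambda_5=\cdots=\lambda_k=0$ in it and applying $\widetilde\Delta$. So the result follows from Step II.
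\end{proof}

\section{Regular blocks and the equivalence for any number of parameters}

We return to an arbitrary problem (W), with no assumption on $X$. Theorem \ref{thm:counter} shows that a common regular eigenvector does not certify an eigenvalue of (W). In this section we show that a regular block does.

\begin{theorem}\label{thm:blocks}
Every joint eigenvalue of a regular block of $(\Delta)$ is an eigenvalue of {\rm (W)}.
\end{theorem}

A block supplies left eigenvectors as well as right ones. The next identity allows us to use the two together.

\begin{lemma}\label{lem:identity}
Let $D_j(x)=\Delta_j-x_j\Delta_0$. Fix $i$, and let $B(x)$ be the adjugate of $W_i(x)$, acting on the $i$th factor of $V$. Then
$$
-2\det W_i(x)\,\Delta_0=\sum_{j=1}^k\big(A_{ij}B(x)D_j(x)+D_j(x)B(x)A_{ij}\big).
$$
\end{lemma}

\begin{proof}
Laplace expansion of \eqref{eq:delta} along the top row and the row of $W_i$ gives
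$$
\Delta_a=\sum_{b=0}^kA_{ib}\Theta_{ab},\qquad\Theta_{ab}=-\Theta_{ba},
$$
where the $\Theta_{ab}$ act only on the factors other than $V_i$. Hence
$$
\sum_{a=0}^k(A_{ia}B\Delta_a+\Delta_aBA_{ia})=\sum_{a,b}(A_{ia}BA_{ib}+A_{ib}BA_{ia})\Theta_{ab}=0,
$$
since the coefficient of $\Theta_{ab}$ is symmetric in $a$ and $b$. Now substitute $\Delta_j=D_j(x)+x_j\Delta_0$ for $j\geq1$. The terms not involving any $D_j(x)$ add up to
$$
W_i(x)B(x)\Delta_0+\Delta_0B(x)W_i(x)=2\det W_i(x)\,\Delta_0,
$$
and the identity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Let $c$ be a joint eigenvalue of a regular block $G=(G_1,\ldots,G_k)$ of size $m$. Commuting matrices decompose according to their joint eigenvalues, so we may assume that $c$ is the only one. With the notation of Definition \ref{def:block}, let $Y$ consist of the first $m$ rows of $P$ and $Z$ of the first $m$ columns of $Q$. Then
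$$
Y\Delta_0Z=I_m,\quad YD_j(x)=(G_j-x_j)Y\Delta_0,\quad D_j(x)Z=\Delta_0Z(G_j-x_j).
$$
Fix $i$ and put $f(x)=\det W_i(x)$. Multiplying the identity of Lemma \ref{lem:identity} by $Y$ on the left and by $Z$ on the right gives
\begin{equation}\label{eq:ideal}
-2f(x)I_m=\sum_{j=1}^k\big(F_j(x)(G_j-x_j)+(G_j-x_j)F'_j(x)\big)
\end{equation}
for certain $m\times m$ polynomial matrices $F_j(x)$ and $F_j'(x)$.

Define a linear functional $\tau$ on $m\times m$ polynomial matrices by
$$
\tau(F\,x_1^{a_1}\cdots x_k^{a_k})=\tr(F\,G_1^{a_1}\cdots G_k^{a_k})
$$
for constant matrices $F$. Since the $G_j$ commute and the trace is cyclic, $\tau$ kills every term on the right side of \eqref{eq:ideal}. Therefore $0=\tr f(G)=m\,f(c)$, and $W_i(c)$ is singular. This holds for every $i$.
\end{proof}

Theorems \ref{thm:forward} and \ref{thm:blocks} together give the extension of Atkinson's theorem to singular problems.

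\begin{corollary}\label{cor:equiv}
Suppose that {\rm (W)} has finitely many eigenvalues. For $c\in\CC^k$ the following are equivalent.
\begin{enumerate}
\item $c$ is an eigenvalue of {\rm (W)}.
\item $c$ is a joint eigenvalue of a regular block of $(\Delta)$.
\end{enumerate}
Moreover, there is a single regular block in which each eigenvalue $c$ occurs with algebraic multiplicity $m(c)$. \qed
\end{corollary}

\begin{remark}
Corollary \ref{cor:equiv} needs no condition on the coordinates or on the part of $X$ at infinity. Two finer questions are not decided here. The first is whether the phenomenon of Theorem \ref{thm:counter} occurs for a problem with exactly three parameters and finitely many eigenvalues. By Theorem \ref{thm:curves}, $X$ would have to contain the plane at infinity. The second is whether an isolated eigenvalue $c$ can occur in some regular block with multiplicity greater than $m(c)$. By Theorem \ref{thm:curves}(1), this cannot happen if $\dim X\leq1$.
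\end{remark}

\section{Appendix: Operator determinants and hypercohomology}

Proposition \ref{prop:gamma} is of a type familiar from the theory of resultants (compare \cite{EsnSch2003}). As we need the precise formula with non-commuting entries, we include a direct proof.

\begin{proof}[Proof of Proposition \ref{prop:gamma}]
The term $K_p$ is a direct sum of copies of $V\otimes\OO(-p)$, indexed by symbols $e_I$ for the subsets $I=\{i_1<\cdots<i_p\}$ of $\{1,\ldots,k\}$, and
$$
\partial(ue_I)=\sum_{s=1}^p(-1)^{s-1}W_{i_s}u\,e_{I\setminus\{i_s\}}.
$$
The sheaves $\OO(-1),\ldots,\OO(-k)$ have no cohomology. So the inclusion $K_0\to K$ and the projection $K(-1)\to K_k(-1)[k]$ induce isomorphisms
$$
V\cong\Gamma_0,\qquad\Gamma_{-1}\cong V\otimes H^k(\OO(-k-1)).
$$

Let $L$ be the Koszul complex of $\lambda_0,\ldots,\lambda_k$, with $L_p=\bigwedge^pS_1\otimes\OO(-p)$, and let $L'$ be obtained from it by deleting $L_{k+1}$. As for $K$, we have $\HH^0(L')=H^0(L_0)=\CC$. Since $L$ is exact, the differential gives a quasi-isomorphism $L_{k+1}[k]\to L'$. Using the basis $\lambda_0\wedge\cdots\wedge\lambda_k$ of $\bigwedge^{k+1}S_1$, we get an isomorphism $H^k(\OO(-k-1))\cong\CC$, and hence an isomorphism $\Gamma_{-1}\cong V$.

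Regard $W_i$ as an element of $\End(V)\otimes S_1$, and define $\theta:K\to V\otimes L'$ by
$$
\theta(ue_I)=(W_{i_1}\wedge\cdots\wedge W_{i_p})u.
$$
This is a map of complexes because the coefficients of different $W_i$ commute. It is the identity in degree $0$, so it induces the identity of $V$ on $\HH^0$. It remains to calculate the map induced by $h\theta:K(-1)\to V\otimes L'$.

On $L$ we have $\partial(h\wedge w)+h\wedge\partial w=hw$. Put $\sigma_p=h\wedge\theta_p$ for $p<k$ and $\sigma_k=0$. Then $h\theta-\partial\sigma-\sigma\partial$ vanishes in degrees less than $k$, and in degree $k$ it equals $\partial\circ(h\wedge\theta_k)$. By \eqref{eq:delta},
$$
h\wedge W_1\wedge\cdots\wedge W_k=\Delta(h)\,\lambda_0\wedge\cdots\wedge\lambda_k.
$$
Thus $h\theta$ is homotopic to the composite
$$
K(-1)\lra K_k(-1)[k]\overset{\Delta(h)}\lra V\otimes L_{k+1}[k]\lra V\otimes L'.
$$
On $\HH^0$, the first and last maps give the identifications chosen above. Hence multiplication by $h$ is $\Delta(h)$.
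\end{proof}

\end{document}
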